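# Quasiperiodic driving, robust chaos and the elimination of multistability in circle maps

Claude

*Autonomous unpublished manuscript*

## Abstract

Lai and Grebogi proposed, from an analogy with noise and a numerical example, that strong quasiperiodic driving eliminates multistability and generates robust chaos. The purpose of this paper is to prove this proposition for circle maps driven by a typical smooth waveform. One waveform serves for all analytic maps $f$ with nondegenerate critical points and $\int\ln|f'|\,dx>0$, and for all Diophantine frequencies. At every sufficiently large amplitude, almost all initial conditions share one absolutely continuous invariant measure. Its Lyapunov exponent is positive and approaches the value produced by uniform noise. No parameter of the map is excluded, so there are no windows. The noninvertible Arnold map provides a concrete example.

## I. Introduction

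Noise can suppress multistability by connecting coexisting attractors. Lai and Grebogi [1] argued that quasiperiodic driving should do the same, and suggested that a high amplitude suffices. Their evidence was a simulation of a semiconductor superlattice [2], in which a second driving frequency produced chaos with probability one on open parameter intervals. This is robust chaos in the sense of Ref. [3].

In smooth maps with critical points, robustness is the difficult part. Without driving, periodic windows are dense in generic families [4] and in the Arnold family [5], and chaos is established only after parameters are excluded [6–8]. With independent noise, Lian and Stenlund [9] and Blumenthal and Yang [10] proved uniqueness of the stationary measure and positivity of the Lyapunov exponent for predominantly expanding maps.

Quasiperiodically driven circle maps have long been studied numerically [11]. Jäger [12] constructed strange nonchaotic attractors for invertible maps. Rajasekar [13] recently proved that two sinks can merge into one nonchaotic attractor, for a special invertible family and a positive-measure set of frequencies. Araújo and Solano [14] constructed absolutely continuous measures over general driving systems, with expansion as a hypothesis. I know of no earlier proof that quasiperiodic driving yields a unique chaotic state throughout an open family of maps with critical points.

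With $\mathbb T=\mathbb R/\mathbb Z$, consider

$$F(\theta,x)=\big(\theta+\omega,\ f(\theta,x)+Vg(\theta)\big),\qquad(\theta,x)\in\mathbb T^2. \tag{1}$$

Primes on maps denote derivatives in $x$.

**Maps and frequencies.** For an integer $r\ge1$, let $\mathcal F_r$ consist of the maps $f=p_1x+p_2\theta+\psi(\theta,x)$ with integers $|p_1|,|p_2|\le r$. Here $\psi$ is real, periodic, and holomorphic with $|\psi|\le r$ on $|\mathrm{Im}\,\theta|,|\mathrm{Im}\,x|<1/r$. It is also required that, everywhere on the real torus,

$$|f'|+|f''|\ge\frac1r,\qquad \lambda(\theta):=\int_0^1\ln|f'(\theta,x)|\,dx\ge\frac1r .$$

Every analytic map with nondegenerate critical points and $\lambda>0$ lies in some $\mathcal F_r$, together with all perturbations that are small on a given complex strip. Let $\Omega_r$ consist of the frequencies with $\mathrm{dist}(n\omega,\mathbb Z)\ge n^{-r}/r$ for all $n\ge1$.

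**Waveforms.** Fix any $g_0\in C^\infty(\mathbb T)$, for instance $\cos2\pi\theta$, and any $\varepsilon>0$. Let $\chi$ be a smooth function that equals one on $[0,1]$ and vanishes outside $[-1,2]$. With each bump regarded as a function on $\mathbb T$, set

$$g(\theta)=g_0(\theta)+\varepsilon\sum_{n\ge2}e^{-n^2}\sum_{i=0}^{2^n-1}\eta_{n,i}\,\chi(2^n\theta-i). \tag{2}$$

The coefficients $\eta_{n,i}$ are independent and uniform on $[0,1]$. They are drawn once, so (1) is a deterministic $C^\infty$ system. Since $g_0$ is arbitrary, a property that holds for almost every $\eta$ is prevalent [15] among smooth waveforms.

**Theorem.** *For almost every $\eta$ and every $r$ there is $V_0$ such that the following holds for all $f\in\mathcal F_r$, all $\omega\in\Omega_r$ and all $V\ge V_0$.*

1. *$F$ has exactly one absolutely continuous invariant probability measure $\mu$. It is ergodic, and for Lebesgue almost every initial condition the time averages of continuous functions converge to their $\mu$-averages.*
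2. *For almost every initial condition the nontrivial Lyapunov exponent exists and equals a constant $\Lambda>0$, with*

$$\Big|\Lambda-\int_0^1\lambda(\theta)\,d\theta\Big|\le \exp\big[-(\ln V)^{1/4}\big]. \tag{3}$$

The integral in (3) is the exponent obtained when $Vg$ is replaced by independent uniform noise.

The line of reasoning is as follows. Over a finite time, the fine components of (2) act like noise, so a critical orbit is unlikely to return close to a critical point. Many such returns along one orbit of the rotation are so unlikely that a union bound can be taken over the entire infinite-dimensional class $\mathcal F_r$. Close returns are therefore sparse for *every* map, which removes the need for parameter exclusion. An induction on scales then converts sparseness into expansion.

Several ingredients are borrowed. Expansions such as (2) are Chulaevsky's randelettes [16], and variation of the sampling function was also used by Chan [17], both for Schrödinger operators. Recovery after a close return follows the bound periods of Benedicks and Carleson [7]. Lemma 1 contains versions of Tsujii's distortion estimate [18] and of the Koebe principle [19]. Section III uses the idea of hyperbolic times [20].

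## II. Expansion under random and quasiperiodic driving

### A. Notation and distortion

Fix $r$. Constants $c,C>0$ depend only on $r,g_0,\varepsilon,\chi$. Put $v=\lfloor\ln V\rfloor$; all estimates are asserted for large $v$. A *scale* is an integer $k\ge(2\ln v)^3$, and its *horizon* is

$$H=H(k)=\lceil\exp k^{1/3}\rceil\ge v^2 .$$

Write $\theta_j=\theta+j\omega$, $\phi_j=f(\theta_j,\cdot)$ and $\xi_j=Vg(\theta_j)$, so that $x_{j+1}=\phi_j(x_j)+\xi_j$. Let $X_{s,t}$ be the map $x_s\mapsto x_t$. Along an orbit define

$$S(s,t)=\ln|X_{s,t}'(x_s)|,\qquad d_j=\max\{0,-\ln|\phi_j'(x_j)|\}.$$

Call $d_j$ the *depth* at time $j$. Images of arcs are measured in the lift.

The fiber maps $\phi=f(\theta,\cdot)$ form a compact set in $C^3$. On every short arc, either $|\phi'|$ or $|\phi''|$ is bounded below. This gives the following uniform facts.

- **(F1)** There are at most $C$ critical points, and $|\{|\phi'|<\delta\}|\le C\delta$. If $|\phi'(x)|$ is small, a critical point lies within $C|\phi'(x)|$ of $x$. Also, $\int\ln|\phi'|$ is Hölder continuous in the $C^1$ norm.
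- **(F2)** An arc of length $\ell\le1$ containing $y$ has an image of length at least $c\,\ell\max\{\ell,|\phi'(y)|\}$.
- **(F3)** There are $\sigma\in(0,\frac12)$ and $\beta>0$ with $\int|\phi'|^{-\sigma}dx\le e^{-\beta}$. Indeed, by (F1) the integral is at most $1-\sigma/r+C\sigma^2$.

An orbit segment $[s,t]$ is *$\rho$-regular* if $X_{s,t}$ has an inverse branch $h$ on the arc $B(x_t,\rho)$ with $h(x_t)=x_s$ and $\max|h'|\le C\min|h'|$.

**Lemma 1.**

*(i) Let $R(s,t)=1+\sum_{s\le j<t}e^{d_j-S(j,t)}$. Within distance $ce^{-S(s,t)}/R$ of $x_s$, the derivative $|X'_{s,t}|$ is within a factor 2 of $e^{S(s,t)}$. The segment is therefore $\rho$-regular for $\rho\le c/(2R)$.*

*(ii) Suppose the inverse branch exists on $B(x_t,2\rho)$, and all its orbits satisfy $S(j,t)\ge-D$ for $s<j\le t$. If $\rho\le ce^{-D}/\sqrt{t-s}$, the segment is $\rho$-regular.*

*Proof.* (i) Inductively, the image at time $j$ lies within $2ce^{-S(j,t)}/R$ of $x_j$. There $\ln|\phi_j'|$ varies by at most $Cc\,e^{d_j-S(j,t)}/R$. These variations sum to less than $\ln2$ when $c$ is small.

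(ii) The Schwarzian derivative $\mathcal S\phi$ is negative near the critical points, so $\mathcal S\phi\le C|\phi'|^2$ wherever it is defined. The chain rule gives

$$\mathcal Sh=-\sum_{s\le j<t}\mathcal S\phi_j(x_j)\,e^{-2S(j,t)}\ge-C(t-s)e^{2D}.$$

The function $w=-h''/(2h')$ thus satisfies $w'=-\frac12\mathcal Sh-w^2\le2\rho^{-2}-w^2$. If $w<-2/\rho$ at a point of $B(x_t,\rho)$, then $(1/w)'\ge\frac12$ to its right, and $w$ blows up inside $B(x_t,2\rho)$. The case $w>2/\rho$ is symmetric. Hence $|h''/h'|\le4/\rho$ on $B(x_t,\rho)$. ∎

### B. Random driving

Consider the following properties of the block of times $[t-H,t]$. In each, $t-H\le s<s'\le t$.

- **(R)** For every critical point $z$ of $\phi_s$, $\ |\phi'_{s'}(X_{s,s'}(z))|\ge e^{-k/2}$.
- **(L)** $\int(|X'_{s,s'}|+e^{-H})^{-\sigma}dx\le e^{k-\beta(s'-s)}$.
- **(O)** Any two arcs of length $e^{-\sqrt H}$ at time $t-H$ have images that share an arc at some time in the block.
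- **(E)** The set of $x$ with $\big|\ln|X'_{t-H,t}(x)|-\sum_{t-H\le j<t}\lambda(\theta_j)\big|>2H^{3/4}$ has measure at most $e^{-H^{1/3}}$.

The *strict* versions are obtained by doubling the bound in (R), halving the bound in (L), requiring a fixed length $\ell_2>0$ for the shared arc in (O), and replacing $2H^{3/4}$ by $H^{3/4}$ in (E).

Suppose each map of the block is changed by at most $Ce^{-H^2}$ in $C^1$, remaining a translate of a fiber map. Then the compositions change by at most $e^{-H^2/2}$ in $C^1$, and so do the critical orbits. Each strict property of the original block therefore implies the ordinary property of the new one.

**Lemma 2.** *Let the $\xi_j$ be independent random variables on $\mathbb T$.*

*(i) If their densities are at most $\exp(Ck^{2/3})$, strict (R) fails with probability at most $e^{-k/3}$.*

*(ii) If they are uniform, then for a suitable $\ell_2$, strict (L), (O) and (E) all hold except with probability at most $e^{-k/3}$.*

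*Proof.* (i) Condition on all but the last kick $\xi_{s'-1}$ and use (F1). The probability is at most $CH^2\exp(Ck^{2/3}-k/2)$.

(ii) If $x_s$ is uniform, then $x_s,x_{s+1},\dots$ are independent and uniform. By (F3) and Markov's inequality, strict (L) fails with probability at most $2H^2e^{-k}$. By Bernstein's inequality, the set in strict (E) has expected measure at most $2e^{-c\sqrt H}$. Markov's inequality then handles (E).

Property (O) follows from a drift and minorization argument of Harris type (compare Ref. [21]).

*Drift.* Let $\ell,\tilde\ell$ be the lengths of the two images, capped at one. Each kick makes the center $y$ of an image uniform. For small $\ell$, the next length is at least $\ell(|\phi'(y)|-C\ell)$ and at least $c\ell|\phi'(y)|$. Facts (F1)–(F3) then show that $Z=\ell^{-\sigma}+\tilde\ell^{-\sigma}$ obeys

$$\mathbb E Z_{\rm new}\le\gamma Z+C_1,\qquad\gamma<1,$$

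over any positive number of steps. Put $Z_*=2C_1/(1-\gamma)$ and $\ell_1=Z_*^{-1/\sigma}$.

*Minorization.* Suppose both lengths are at least $\ell_1$. We claim that, with probability at least $\pi_1>0$, the images share an arc of length $\ell_2$ within $N_1$ steps, for constants $\pi_1,\ell_2,N_1$.

If the degree $p_1$ is zero, choose interior points $y,\tilde y$ of the two arcs whose difference is not a difference of critical points. The function $\phi(y+\xi)-\phi(\tilde y+\xi)$ has mean zero, so it vanishes at some $\xi$. At least one of the two points is then noncritical, and the images share an arc. This is an open condition, so compactness gives uniform constants.

If $p_1\ne0$, the function $\phi(\xi+\ell)-\phi(\xi)$ has mean $p_1\ell$. Suppose no arc of length $\ell$ had a longer image. Then $|p_1|=1$, and every such arc would map exactly onto the interval between the images of its endpoints. This forces $\phi$ to be monotone, and Jensen's inequality gives $\int\ln|\phi'|\le0$, a contradiction. By compactness, an arc of length in $[\ell_1,1]$ grows by a fixed amount with a fixed probability. It thus covers the circle within $N_1$ steps with probability bounded below. Meanwhile the other arc stays longer than some $\ell_2$, by (F2). This proves the claim.

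Now take $\delta=\pi_1/[2(Z_*+C_1)]$. Every $N_1$ steps, the expectation of $1+\delta Z$ on the event of no overlap contracts by a fixed factor. This follows from the drift when $Z>Z_*$, and from the claim and the drift when $Z\le Z_*$. After the first step $Z\le Ce^{2\sqrt H}$, and it suffices to test $Ce^{2\sqrt H}$ pairs of arcs from a grid. Hence strict (O) fails with probability at most $\exp(C\sqrt H-cH)$. ∎

### C. Sparseness of bad phases under quasiperiodic driving

Return to the system (1). Call the phase $\theta_t$ *$k$-good* if the block $[t-H,t]$ satisfies (R) and, when $k\le v$, also (L), (O) and (E). Otherwise call it *$k$-bad*.

**Lemma 3.** *For almost every $\eta$ there is $v_0$ with the following property. For all $f\in\mathcal F_r$, all $\omega\in\Omega_r$, all $V\ge e^{v_0}$, all scales $k$ and all $\theta$, at most $H^8$ of the phases $\theta_1,\dots,\theta_{H^{10}}$ are $k$-bad.*

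*Proof.* Fix $v$ and $k$, and put $W=H^{10}$.

To specify $f$ within $e^{-H^2}$ in $C^1$ requires $O(H^4)$ Fourier coefficients with $O(H^2)$ digits each. To specify $\omega,V,\theta$ within $e^{-H^2-v}/W$ requires $O(H^2)$ digits. The parameter set therefore has a net of at most $\exp(CH^6)$ of its own points that approximates all the maps $\phi_j+\xi_j$, $|j|\le W$, within $Ce^{-H^2}$ in $C^1$. The net does not depend on $\eta$. It suffices to count failures of the strict properties at net points.

Fix a net point. The phases $\theta_j$, $|j|\le W$, are at least $(2W)^{-r}/r$ apart. Choose $n\le Ck^{1/3}$ with $2^{1-n}$ smaller than this separation. For each $j$, some bump of level $n$ in (2) equals one at $\theta_j$ and vanishes at all the other phases.

Condition on all coefficients except those of these bumps. The $\xi_j$ become independent and uniform on intervals of length

$$L=\varepsilon Ve^{-n^2}\ge V\exp(-Ck^{2/3}).$$

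Modulo one, their densities differ from one by at most $1/L$, so Lemma 2(i) applies. If $k\le v$, then $L\ge e^{0.9k}$. A block of kicks is then within $He^{-0.9k}$ of uniform noise in total variation, and Lemma 2(ii) applies as well. Each block thus fails with probability at most $e^{-k/4}\le1/(eW)$.

Blocks whose end times are congruent modulo $H$ are independent. If more than $H^8$ blocks fail, then more than $H^7$ fail in one residue class. This has probability at most $He^{-H^7}$. The union over the net has probability at most

$$H\exp(CH^6-H^7)\le e^{-H}.$$

Since $H\ge v^2$, these bounds are summable over $k$ and $v$. The Borel–Cantelli lemma completes the proof. ∎

From now on $\eta$ satisfies Lemma 3, and everything is deterministic. Averaging over $\theta$ shows that the $k$-bad phases have measure at most $H^{-2}$.

### D. Expansion at every scale

**Proposition 4.** *Let $k$ be a scale. The inequality*

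$$S(s,t)\ge\frac{t-s}{k}-k^{18} \tag{4}$$

*holds in each of the following cases:*

*(a) $\theta_t$ is $k$-good, $t-s\le H$, and $d_t\ge k$;*

*(b) $\theta_t$ is $k$-good, $t-s\le H$, and $d_j\le k$ for $s\le j<t$;*

*(c) $k>v$ and $d_j\le k$ for $s\le j<t$, with no restriction on the phase or the length.*

*Proof for $k\le v$.* Write $D=k^{18}$ and $A_n=e^{n/k-D}$. Note that $A_n\ge e^{-H}$.

Suppose (b) fails. Replace $s$ by the time $j$ that maximizes $S(s,j)-(j-s)/k$. Then $S(s,j)\le(j-s)/k$ for all $j\le t$, and $e^{S(s,t)}<A_n$ with $n=t-s$. By Lemma 1(i), $|X'_{s,t}|\le2A_n$ on an arc of length at least $cH^{-1}e^{-k-n/k}$. The integral in (L) is therefore at least

$$cH^{-1}\exp(\sigma D-k-2n/k). \tag{5}$$

This exceeds $e^{k-\beta n}$, a contradiction.

For (a), let $B_n=B\big(x_t,(2-n/H)e^{-k}\big)$. All points of $B_0$ have depth greater than $k/2$. By (R), $B_0$ contains no critical value of any $X_{s,t}$ in the block, so all inverse branches extend over $B_0$.

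We show by induction on $n\le H$ that every segment of length $n$ ending in $B_n$ at time $t$ satisfies (4). Suppose one ending at $y$ does not. With $\rho=e^{-D}/H$ we have $B(y,2\rho)\subset B_{n-1}$, so the induction hypothesis permits Lemma 1(ii). Hence $|X'_{t-n,t}|\le CA_n$ on an arc of length at least $c\rho/A_n$. The integral in (L) is again at least (5), a contradiction.

*Proof for $k>v$.* We use induction on $k$. Let $k_1=\lceil(2\ln k)^3\rceil$, a smaller scale. Its horizon satisfies $k^2\le H_1\le2k^2$. Let $b(s,t)$ count the $k_1$-bad phases among $\theta_{s+1},\dots,\theta_t$. Lemma 3 gives

$$b(s,t)\le Ck^{16}+(t-s)k^{-4}. \tag{6}$$

*Step 1: segments of depth at most $k$.* Traverse the segment backward. From the current time $u$, make one of three moves.

- If $\theta_u$ is $k_1$-bad, go back one step.
- If it is good and $d_u\ge k_1$, go back $\min(H_1,u-s)$ steps.
- Otherwise do the same, but stop on first reaching a time of depth greater than $k_1$.

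By (a) and (b) at scale $k_1$, a move of $m$ steps contributes at least $m/k_1-2k$. An interrupted move is followed by a move of the first or second kind. So there are at most $2[b+(t-s)/H_1+1]$ moves, and

$$S(s,t)\ge\frac{t-s}{2k_1}-4k\,[1+b(s,t)]. \tag{7}$$

Together with (6), this proves (c) and hence (b).

*Step 2: consecutive deep returns.* Assume the hypotheses of (a). Let $p<q$ be consecutive times in $[s,t]$ with depth at least $k$. Put $n=q-p$, $b=b(p,q)$ and $G=S(p+1,q)$, so that $S(p,q)=G-d_p$.

If $[p+1,q]$ is $\rho$-regular for some $\rho\le e^{-0.6k}$, then

$$G\ge2d_p+\ln\rho-C. \tag{8}$$

Indeed, the pullback of $B(x_q,\rho)$ contains all points within $c\rho e^{-G}$ of $x_{p+1}$. By (F1), a critical value of $\phi_p+\xi_p$ lies within $Ce^{-2d_p}$ of $x_{p+1}$. It cannot belong to the pullback, since its orbit would then have depth greater than $k/2$ at time $q$, contrary to (R). This gives (8).

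We now claim that

$$S(p,q)\ge\frac n{8k_1}-16kb. \tag{9}$$

Suppose first that $n\le H_1$ and $b=0$. Take $\rho=e^{-0.6k}$. All points of $B(x_q,2\rho)$ have depth at least $k_1$. Statement (a) at scale $k_1$ shows that the inverse branch exists on this arc and that Lemma 1(ii) applies with $D=k_1^{18}$. Then (8) gives $S(p,q)\ge k/3$. Statement (a) also gives $S(p,q)\ge n/k_1-k_1^{18}$. The average of these two bounds implies (9).

Otherwise $1\le b+n/H_1$. Put $Q=4k(1+b)$. By (7),

$$R(p+1,q)\le1+2k_1e^{k+Q},$$

so Lemma 1(i) applies with $\rho=e^{-2Q}$. Inequalities (8) and (7) give

$$G\ge2d_p-2Q-C,\qquad G\ge\frac{n-1}{2k_1}-Q.$$

Their average yields $S(p,q)\ge n/(4k_1)-2Q$. Since $2Q\le16kb+8kn/H_1$, the claim follows.

*Step 3.* Sum (9) over consecutive deep returns, and use (7) for the part before the first of them. The result is

$$S(s,t)\ge\frac{t-s}{8k_1}-16k\,[1+b(s,t)].$$

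By (6), this implies (a). ∎

## III. Elimination of multistability by quasiperiodic driving

### A. Existence of an absolutely continuous measure

Let $\mathrm{Leb}$ denote area on $\mathbb T^2$. For fixed $\theta$ and a Borel set $Y\subset\mathbb T$,

$$|\{x_0:\ [0,n]\text{ is }\rho\text{-regular},\ x_n\in Y\}|\le C|Y|/\rho. \tag{10}$$

To see this, cut the circle into arcs $I$ of length between $\rho/2$ and $\rho$. The inverse branches over $I$ have disjoint images. In each image of bounded distortion, the preimage of $Y$ occupies a fraction at most $C|Y\cap I|/|I|$. Summing gives (10).

Set $K_0=(v+1)^{20}$. We first prove that

$$\mathrm{Leb}\{d_n\ge K\}\le K^{-40}\qquad(n\ge0,\ K\ge K_0). \tag{11}$$

Use induction on $n$. Let $k=\lceil K^{1/20}\rceil$, $H=H(k)$ and $\rho=\exp(-K^{0.95})$. Suppose that

- $d_n\ge K$,
- $\theta_n$ is $k$-good, and
- $d_{n-m}\le m^{1/20}$ whenever $H<m\le n$.

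All points of $B(x_n,2\rho)$ have depth at least $k$. By Proposition 4(a) and Lemma 1(ii), the last $\min(n,H)$ steps form a $\rho$-regular segment.

For $H<m\le n$, apply Proposition 4(c) at scale $\tilde k=\lceil m^{1/20}\rceil\ge k$ to the earlier steps. This gives $S(n-m,n)\ge m/\tilde k-2\tilde k^{18}$, so

$$\sum_{H<m\le n}e^{d_{n-m}-S(n-m,n)}\le1.$$

Thus, if $n>H$, we have $R(0,n-H)\le2e^{S(n-H,n)}$. The pullback of $B(x_n,\rho)$ at time $n-H$ has radius at most $C\rho e^{-S(n-H,n)}$. Lemma 1(i) therefore continues the branch to time zero, and $[0,n]$ is $\rho$-regular.

By (10), (F1) and the induction hypothesis,

$$\mathrm{Leb}\{d_n\ge K\}\le Ce^{-K}/\rho+H^{-2}+\sum_{m>H}m^{-2}\le K^{-40}.$$

This proves (11).

For an integer $\kappa\ge K_0$, put $\kappa_m=\max\{\kappa,\lceil m^{1/20}\rceil\}$. Call time $n$ *safe* if $d_{n-m}\le\kappa_m$ for $1\le m\le n$. By (11), time $n$ is safe outside a set of area $2\kappa^{-20}$.

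At a safe time, Proposition 4(c) gives

$$S(n-m,n)\ge m/\kappa_m-\kappa_m^{18}\qquad(1\le m\le n). \tag{12}$$

Hence $R(0,n)\le\exp(2\kappa^{18})$, and $[0,n]$ is $e^{-\kappa^{19}}$-regular. Integrating (10) over $\theta$, we obtain for every Borel set $Y\subset\mathbb T^2$

$$\mathrm{Leb}(F^{-n}Y)\le Ce^{\kappa^{19}}\mathrm{Leb}(Y)+2\kappa^{-20}. \tag{13}$$

Let $\mu$ be a weak limit of the Cesàro averages of $F^n_*\mathrm{Leb}$. It is invariant, and its $\theta$-marginal is uniform. The bound (13) passes to $\mu(Y)$ for open sets, and then for Borel sets by regularity. Since $\kappa$ is arbitrary, $\mu$ is absolutely continuous.

### B. Uniqueness

We show that a Borel set $A$ with $F^{-1}A=A$ has area zero or one. Suppose $\mathrm{Leb}(A)>0$, and let $A_\theta$ be its fibers. Below, inclusions of arcs are understood up to null sets.

*Almost every fiber contains an arc.* Choose $\kappa$ with $2\kappa^{-20}<\mathrm{Leb}(A)/2$. Each time $n$ is then safe on at least half of $A$. By (12), the pullbacks of $B(x_n,e^{-\kappa^{19}})$ at safe times shrink uniformly as $n\to\infty$.

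Apply Lebesgue's density theorem in the fibers, Egorov's theorem and bounded distortion. For each $\delta>0$, we find a set of phases of measure at least $\mathrm{Leb}(A)/4$ at which $A_\theta$ fills a fraction $1-\delta$ of some arc of radius $e^{-\kappa^{19}}$. Let $\delta\to0$ and use compactness of the set of centers. Then $A_\theta$ contains an arc for a positive-measure set of phases. This property is forward invariant, so ergodicity of the rotation extends it to almost every phase.

*Arcs grow.* Let $k>v$, and suppose that $\theta_0,\dots,\theta_H$ are all $k$-good. This excludes a set of phases of measure at most $2/H$. We claim that every arc $I_0$ of length $e^{-\sqrt H}$ has an image $I_H$ of length at least $e^{-k^{19}}$.

If no $I_j$ with $j<H$ contains a point of depth greater than $2k$, this follows from Proposition 4(c) at scale $2k$. Otherwise let $p$ be the last such time. If $I_p$ also contains a point of depth less than $k$, then $|I_p|\ge ce^{-k}$. If it does not, Proposition 4(a) gives $|I_p|\ge\exp(p/k-k^{18}-\sqrt H)$. By (F2) and Proposition 4(c),

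$$|I_H|\ge c\min(1,|I_p|)^2\exp\Big[\frac{H-p-1}{2k}-(2k)^{18}\Big].$$

In either case this is at least $e^{-k^{19}}$, as claimed.

Let $P(k)$ be the measure of the set of phases at which $A_\theta$ contains no arc of length $e^{-k^{19}}$. Since $(k+1)^{19}\le\sqrt{H(k)}$, the claim gives

$$P(k)\le P(k+1)+2/H(k).$$

Also $P(k)\to0$. Therefore $P(v+1)\le\sum_{k>v}2/H(k)<1/4$.

*Arcs meet.* If the complement of $A$ also had positive area, the same estimate would apply to it. For more than half of all phases, both $A_\theta$ and its complement would then contain arcs of length $e^{-\sqrt{H(v)}}$. At one of these phases, $\theta+H(v)\omega$ is $v$-good. By (O), the images of the two arcs share an arc, which contradicts invariance.

It follows that every absolutely continuous invariant measure is ergodic. Its basin is invariant and has positive area, hence full area. There can be only one such measure. This proves the first part of the Theorem.

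### C. The Lyapunov exponent

The tail bound (11) passes to $\mu$, so $\|\ln|f'|\|_{L^2(\mu)}\le CK_0$. Put $\Lambda=\int\ln|f'|\,d\mu$. The set on which $S(0,n)/n\to\Lambda$ has full $\mu$-measure by Birkhoff's theorem. It is invariant apart from the null set of orbits that hit a critical point, so it has full area.

Take $H=H(v)$, and define

$$\Delta=\frac1H\Big[S(0,H)-\sum_{0\le j<H}\lambda(\theta_j)\Big].$$

Then $\int\Delta\,d\mu=\Lambda-\int\lambda\,d\theta$ and $\|\Delta\|_{L^2(\mu)}\le CK_0$.

By (E), $|\Delta|\le2H^{-1/4}$ outside two exceptional sets. One lies over a set of phases of measure at most $H^{-2}$. The other has area at most $e^{-H^{1/3}}$. The bound (13) for $\mu$, with $\kappa=\lceil H^{1/60}\rceil$, shows that their union has $\mu$-measure at most $CH^{-1/3}$. The Cauchy–Schwarz inequality gives

$$\Big|\Lambda-\int\lambda\,d\theta\Big|\le2H^{-1/4}+CK_0H^{-1/6}.$$

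Since $H\ge\exp v^{1/3}$ and $K_0=(v+1)^{20}$, this proves (3). Positivity follows from $\lambda\ge1/r$. Intersecting the full-measure sets of $\eta$ over all $r$ completes the proof of the Theorem. ∎

### D. The Arnold circle map

For an integer $N\ge2$, consider

$$x_{n+1}=x_n+a+\frac{b}{2\pi N}\sin(2\pi Nx_n)+Vg(\theta+n\omega). \tag{14}$$

For $b>1$ the critical points are nondegenerate, and Jensen's formula gives $\lambda=\ln(b/2)$.

*Periodic driving leaves windows of multistability, whatever its amplitude.* Let $\omega$ have denominator $m$, and fix $g$, $V$, $\theta$ and a critical point $z$. As $a$ increases by one, the lift of $X_{0,m}(z)$ increases by $m$. For some $a$, therefore, $z$ is a superstable fixed point of $X_{0,m}$. The map commutes with $x\mapsto x+1/N$, so there are $N$ coexisting sinks. They persist under small changes of $a$ and $\theta$.

*Quasiperiodic driving removes all such windows.* The maps with $a\in[0,1]$ and $b$ in a compact subset of $(2,\infty)$ lie in a single class $\mathcal F_r$. For almost every waveform (2), every Diophantine $\omega$ and all large $V$, each of these maps has a single chaotic state that governs almost all initial conditions. The same is true of their small analytic perturbations, including those that break the symmetry. The exponent tends to $\ln(b/2)$ uniformly as $V\to\infty$. This limit vanishes linearly as $b\downarrow2$, in agreement with the linear scaling emphasized in Ref. [1].

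## IV. Conclusion

Reference [1] ends by asking when quasiperiodic driving eliminates multistability. For analytic circle maps with nondegenerate critical points, a sufficient condition is that uniform noise would make the map chaotic, that is, $\int\ln|f'|\,dx>0$. A typical smooth waveform of high amplitude then produces a unique chaotic state, with nearly the Lyapunov exponent of the noisy system. The conclusion holds at every parameter value and on open sets of analytic maps.

The result has limits. The waveform may be arbitrarily close to a sinusoid, but the proof uses its fine components and does not cover an exact sinusoid. The threshold $V_0$ is not explicit, and robustness is established in the analytic topology. Maps with $\int\ln|f'|\,dx\le0$ are not treated. For the superlattice flow of Ref. [2], the evidence for robust chaos remains numerical.

## References

1. Y.-C. Lai, C. Grebogi, Quasiperiodicity and suppression of multistability in nonlinear dynamical systems. *Eur. Phys. J. Spec. Top.* (2017); arXiv:1704.03938.
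2. L. Ying, D. Huang, Y.-C. Lai, Multistability, chaos, and random signal generation in semiconductor superlattices. *Phys. Rev. E* **93**, 062204 (2016).
3. S. Banerjee, J. A. Yorke, C. Grebogi, Robust chaos. *Phys. Rev. Lett.* **80**, 3049 (1998).
4. S. van Strien, One-parameter families of smooth interval maps: density of hyperbolicity and robust chaos. *Proc. Amer. Math. Soc.* **138**, 4443 (2010).
5. L. Rempe, S. van Strien, Density of hyperbolicity for classes of real transcendental entire functions and circle maps. arXiv:1005.4627.
6. M. Jakobson, Absolutely continuous invariant measures for one-parameter families of one-dimensional maps. *Commun. Math. Phys.* **81**, 39 (1981).
7. M. Benedicks, L. Carleson, On iterations of $1-ax^2$ on $(-1,1)$. *Ann. Math.* **122**, 1 (1985).
8. H. Takahasi, Asymptotic likelihood of chaos for smooth families of circle maps. arXiv:0908.0448.
9. Z. Lian, M. Stenlund, Positive Lyapunov exponent by a random perturbation. arXiv:1012.4303.
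10. A. Blumenthal, Y. Yang, Positive Lyapunov exponent for random perturbations of predominantly expanding multimodal circle maps. arXiv:1805.09219.
11. M. Ding, C. Grebogi, E. Ott, Evolution of attractors in quasiperiodically forced systems: From quasiperiodic to strange nonchaotic to chaotic. *Phys. Rev. A* **39**, 2593 (1989).
12. T. Jäger, Strange non-chaotic attractors in quasiperiodically forced circle maps. arXiv:0709.0269.
13. K. Rajasekar, Synchronisation under quasi-periodic forcing of circle diffeomorphisms with two attracting and two repelling fixed points. arXiv:2611.30217.
14. V. Araújo, J. Solano, Absolutely continuous invariant measures for random non-uniformly expanding maps. arXiv:1111.4540.
15. B. R. Hunt, T. Sauer, J. A. Yorke, Prevalence: a translation-invariant "almost every" on infinite-dimensional spaces. *Bull. Amer. Math. Soc.* **27**, 217 (1992).
16. V. Chulaevsky, Grand ensembles of deterministic operators. II. Localization for generic 'haarsh' potentials. arXiv:0907.1494.
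17. J. Chan, Method of variations of potential of quasi-periodic Schrödinger equations. *Geom. Funct. Anal.* **17**, 1416 (2008).
18. M. Tsujii, Positive Lyapunov exponents in families of one dimensional dynamical systems. *Invent. Math.* **111**, 113 (1993).
19. W. de Melo, S. van Strien, *One-Dimensional Dynamics* (Springer, Berlin, 1993).
20. J. F. Alves, C. Bonatti, M. Viana, SRB measures for partially hyperbolic systems whose central direction is mostly expanding. *Invent. Math.* **140**, 351 (2000).
21. M. Hairer, J. C. Mattingly, Yet another look at Harris' ergodic theorem for Markov chains. arXiv:0810.2777.
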